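\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of well-posedness for ZK on a bounded background]
{A short proof of well-posedness for the Zakharov-Kuznetsov equation
on the background of a bounded function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Palacios' theorem that the two-dimensional
Zakharov-Kuznetsov equation is well-posed in $H^s(\R^2)$, $s\in[1,2]$, on the
background of a bounded function. The short-time Bourgain space method is
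replaced by one trilinear estimate, which follows from an integration by parts
in time and the Cauchy-Schwarz inequality. The argument gives global solutions
for all $s\in[1,3)$, and uniqueness in the whole class $L^\infty_tH^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical model}

The Zakharov-Kuznetsov (ZK) equation
\begin{equation}\label{zk}
\partial_tv+\partial_x\Delta v+\tfrac12\partial_x(v^2)=0,
\qquad (t,x,y)\in\R^3,
\end{equation}
where $v$ is real-valued, originates in the study of ion-acoustic waves in
magnetized plasmas \cite{ZK}. Every solution of the Korteweg-de Vries equation,
viewed as a function independent of $y$, solves \eqref{zk}. In this way one
obtains line solitons and cnoidal waves, which are bounded but not square
integrable.

\subsection{Model in the background of a bounded function}

To study localized perturbations of such waves, one fixes a bounded real-valued
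function $\Psi(t,x,y)$ and looks for $v=\Psi+u$. Setting
\[
\cL:=\partial_t+\partial_x\Delta
\qquad\hbox{and}\qquad
R:=\cL\Psi+\tfrac12\partial_x(\Psi^2),
\]
one arrives at the Cauchy problem
\begin{equation}\label{zkpsi}
\begin{cases}
\cL u+\tfrac12\partial_x(u^2)+\partial_x(\Psi u)+R=0,\\
u(0)=u_0\in H^s(\R^2).
\end{cases}
\end{equation}
The term $\partial_x(\Psi u)$ loses one derivative. Since $\Psi$ need not decay,
local smoothing estimates do not directly recover it.

\medskip

\textbf{Hypotheses on the background function:} Throughout the paper,
\begin{equation}\label{hyp}
\Psi\in L^\infty(\R,W^{4,\infty}(\R^2))
\qquad\hbox{and}\qquad
R\in L^\infty(\R,H^3(\R^2)).
\end{equation}
In particular, $\partial_t\Psi=R-\partial_x\Delta\Psi-\Psi\partial_x\Psi$ belongs
to $L^\infty(\R^3)$.

\subsection{Main results}

We prove the following theorem. The definitions of the short-time spaces
$B^s(T)$ and $F^s(T)$ are recalled in Section \ref{sec_prelim}.

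\begin{thm}[Well-posedness]\label{MT}
Assume \eqref{hyp}, and let $s\in[1,3)$ and $T>0$ be arbitrary. For every
real-valued $u_0\in H^s(\R^2)$, problem \eqref{zkpsi} has a solution
\[
u\in C([-T,T],H^s(\R^2))\cap B^s(T)\cap F^s(T),
\]
and it has no other solution in $L^\infty([-T,T],H^1(\R^2))$. The map
$u_0\mapsto u$ is continuous from $H^s(\R^2)$ into $C([-T,T],H^s(\R^2))$.
\end{thm}

\begin{rem}
Theorem \ref{MT} contains both the local and the global theorem of Palacios
\cite[Theorems 1.1 and 1.2]{Pa}. Those are stated for $s\in[1,2]$, with exponents
$4^+$ and $3^+$ in \eqref{hyp}, and with uniqueness in the class
$C([-T,T],H^s)\cap B^s(T)\cap F^s(T)$. We use no result from \cite{Pa}.
\end{rem}

Let us explain the proof. If $u$ and $v$ solve \eqref{zkpsi}, then $w=u-v$ and
$z=\frac12(u+v)$ satisfy
\[
\frac{d}{dt}\|w\|_{L^2}^2=-\int_{\R^2}(z_x+\Psi_x)\,w^2 .
\]
The background is harmless here. The difficulty is the term $z_xw^2$, whose three
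factors must be measured in $L^2$. We show that, for time intervals of length
$|I|\le1$,
\begin{equation}\label{intro_tri}
\Big|\int_I\int_{\R^2}f_1f_2f_3\Big|\lesssim|I|^{1/2}\prod_{j=1}^3
\Big(\|f_j\|_{L^\infty_IL^2}+\|\cL f_j\|_{L^1_IH^{-1}}\Big).
\end{equation}
The right-hand side allows $\cL f_j$ to lose a full derivative, so it is
controlled directly by the equation and an $L^1_tL^\infty$ bound on the
solution.

To prove \eqref{intro_tri} we integrate by parts once in time. A normal form
would divide by $i\Omega$, where $\Omega$ is the resonance function. We divide
instead by $i\Omega+\rho/|I|$, where $\rho$ is the size of the largest frequency.
This denominator never vanishes, and every resulting term is bounded by the same
fixed-time inequality. No dyadic decomposition or analysis of the resonant set
is needed.

Estimate \eqref{intro_tri} gives a Lipschitz bound for the flow in $L^2$ and a
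linear bound in $H^3$. Interpolating between the two yields persistence of
regularity and continuous dependence. The spaces $B^s(T)$ and $F^s(T)$ play no
role in this. We check at the end that the solution belongs to them.

\subsection{Previous results}

For $\Psi=0$, well-posedness was proved in $H^1$ by Faminskii \cite{Fa}, for
$s>3/4$ by Linares and Pastor \cite{LP}, for $s>1/2$ by Gr\"unrock and Herr
\cite{GH} and by Molinet and Pilod \cite{MP}, and for $s>-1/4$ by Kinoshita
\cite{Ki}. Linares, Pastor and Saut \cite{LPS} treated the background of a KdV
soliton. General bounded backgrounds are due to Palacios, in \cite{Pa1} for
generalized KdV equations and in \cite{Pa} for ZK. The proof in \cite{Pa} is the
only earlier one we know for \eqref{zkpsi}. It follows the scheme of Ionescu,
Kenig and Tataru \cite{IKT}, with linear, bilinear and energy estimates in
short-time spaces, and it relies on a sharp $L^4$ restriction theorem.

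Our ingredients have well-known sources. The coordinates \eqref{ab} are those
used in \cite{GH}, and the modified energy in Section \ref{sec_energy} is that of
\cite{Pa}. Integration by parts in time is the normal form method \cite{Sh,BIT}.
The Cauchy-Schwarz argument of Lemma \ref{lem_fixed} is that of
\cite[Lemma 3.9]{Tao}. It was combined with normal forms on the real line by
Kwon, Oh and Yoon \cite{KOY}; see also \cite{COS}. The shift in our denominator
mirrors the modulation weight of \cite{IKT}. It replaces the frequency-dependent
time intervals of \cite{KT,IKT}, which Molinet and Tanaka \cite{MT} combined with
bilinear estimates to obtain unconditional uniqueness for KdV-type equations.
The interpolation step follows Tartar \cite{Tar} and Bona and Smith \cite{BS};
see \cite{ABITZ} for a general formulation. The estimates for free waves in
Lemmas \ref{lem_str} and \ref{lem_bil} are standard \cite{LP,MP}, and we include
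their proofs. What we add is the estimate \eqref{intro_tri}, with its direct
proof, and the reduction of the theorem to it.

\subsection{Organization of this paper}

Section \ref{sec_prelim} fixes the notation and gives the $L^1_tL^\infty$ bound.
The trilinear estimate is proved in Section \ref{sec_tri} and applied to the
energy estimates in Section \ref{sec_energy}. Section \ref{sec_wp} establishes
well-posedness in $C([-T,T],H^s)$, and Section \ref{sec_short} shows that the
solution lies in $B^s(T)\cap F^s(T)$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Basic notations}

We write $\zeta=(\xi,\mu)$ for the spatial frequency,
$\la\zeta\ra=(1+|\zeta|^2)^{1/2}$, $\hat f$ for the spatial Fourier transform,
and $J^k$ for the Fourier multiplier with symbol $\la\zeta\ra^k$. The group $U(t)$
of the equation $\cL u=0$ has symbol $e^{it\omega}$, where
$\omega(\zeta)=\xi|\zeta|^2$. In the coordinates
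\begin{equation}\label{ab}
a=\xi+\mu/\sqrt3,\quad b=\xi-\mu/\sqrt3,
\qquad\hbox{we have}\qquad
\omega=\tfrac12(a^3+b^3),\quad \partial_\xi\omega=\tfrac32(a^2+b^2).
\end{equation}
The norm $|\zeta|_*:=\max\{|a|,|b|\}$ satisfies
$|\zeta|\le\sqrt3\,|\zeta|_*\le2|\zeta|$. Let $\Pi_n$ be the Fourier projection
onto $\{|\zeta|_*\le n\}$, with $\Pi_\infty=\mathrm{Id}$. For $1\le n\le\infty$ we
consider
\begin{equation}\label{En}
\cL u=-\Pi_n\big(\tfrac12\partial_x(u^2)+\partial_x(\Psi u)+R\big),
\qquad u(0)=\Pi_nu_0 .
\end{equation}
For $n=\infty$ this is \eqref{zkpsi}. A \emph{solution} on $[-T,T]$ is a
real-valued $u=\Pi_nu\in L^\infty_TH^1$ satisfying \eqref{En} in the sense of
distributions. Then $\cL u\in L^\infty_TH^{-1}$ and
$\partial_tu\in L^\infty_TH^{-2}$, so $u\in C([-T,T],L^2)$ and the initial
condition makes sense.

Implicit constants may depend on $\Psi$, $T$, $s$ and the bound $M$ appearing in
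each statement. They never depend on $n$, on a frequency parameter, or on a
subinterval $I$. We use the classical inequalities of Ladyzhenskaya and Moser
(see \cite[Chapter 13]{Tay}),
\begin{equation}\label{classical}
\|f\|_{L^4}^2\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2},
\qquad
\|f^2\|_{H^k}\lesssim\|f\|_{L^\infty}\|f\|_{H^k}\quad(k=1,3).
\end{equation}
By the Leibniz rule and interpolation, multiplication by $\Psi(t)$ is bounded on
$H^\sigma$ for $0\le\sigma\le3$, uniformly in $t$.

\subsection{Function spaces}

For a compact interval $I$, let $Y^k(I)$ be the space with norm
\[
\|f\|_{Y^k(I)}:=\|f\|_{L^\infty_IH^k}+\|\cL f\|_{L^1_IH^{k-1}} .
\]

The remaining definitions are those of \cite{Pa}, where the frequency parameter
is $H=N^2$. Fix $\eta\in C_0^\infty(\R)$ with $0\le\eta\le1$, equal to $1$ on
$[-1,1]$ and supported in $[-2,2]$. Put $\eta_1=\eta$ and
$\eta_L(r)=\eta(r/L)-\eta(2r/L)$ for $L=2,4,8,\dots$. For
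$N\in\cN:=\{2^{j/2}:j=0,1,2,\dots\}$, let $P_N$ be the Fourier multiplier with
symbol $\eta_{N^2}(|\zeta|^2)$. With $\tilde g$ the space-time Fourier transform
of $g$, set
\begin{align*}
\|g\|_X&:=\sum_{L=1,2,4,\dots}L^{1/2}
 \|\eta_L(\tau-\omega(\zeta))\tilde g\|_{L^2(\R^3)},\\
\|f\|_{F^s}^2&:=\sum_{N\in\cN}N^{2s}\sup_{t_0\in\R}
 \|\eta(N(t-t_0))P_Nf\|_X^2,\\
\|f\|_{B^s(T)}^2&:=\|P_1f(0)\|_{L^2}^2+\sum_{N\in\cN,\,N>1}N^{2s}
 \sup_{|t|\le T}\|P_Nf(t)\|_{L^2}^2 .
\end{align*}
The space $B^s(T)$ consists of the $f\in L^\infty_TL^2$ with
$\|f\|_{B^s(T)}<\infty$. The space $F^s(T)$ consists of the restrictions to
$[-T,T]$ of the $f\in L^\infty(\R,L^2)$ with $\|f\|_{F^s}<\infty$.

\subsection{Strichartz estimates}

\begin{lem}\label{lem_str}
Let $1\le n\le\infty$, and let $u$ solve \eqref{En} with
$\|u\|_{L^\infty_TH^1}\le M$. Then $\|u\|_{L^1_TL^\infty}\lesssim1$, and for all
$I\subset[-T,T]$,
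\begin{equation}\label{Ybound}
\|u\|_{Y^k(I)}\lesssim1+\|u\|_{L^\infty_IH^k},\qquad k=1,3.
\end{equation}
\end{lem}

\begin{proof}
Let $p\le n$ be finite. By \eqref{ab}, the kernel of $U(t)\Pi_p$ is a constant
times a product of two integrals of the form
$\int_{-p}^pe^{i(ra+ta^3/2)}\,da$. By van der Corput's lemma
\cite[Chapter VIII]{St}, each is $O(|t|^{-1/3})$ uniformly in $p$ and $r$. Hence
\begin{equation}\label{disp}
\|U(t)\Pi_p\phi\|_{L^\infty}\lesssim|t|^{-2/3}\|\phi\|_{L^1}.
\end{equation}
Since $|t|^{-2/3}$ is locally integrable, Young's inequality gives
\[
\Big\|\int_{-T}^TU(-t)\Pi_pg(t)\,dt\Big\|_{L^2}^2
\lesssim\iint\frac{\|g(t)\|_{L^1}\|g(t')\|_{L^1}}{|t-t'|^{2/3}}\,dt\,dt'
\lesssim\|g\|_{L^2_TL^1}^2 .
\]
By duality,
\begin{equation}\label{str}
\|U(t)\Pi_p\phi\|_{L^2_TL^\infty}\lesssim\|\phi\|_{L^2}.
\end{equation}
Now write Duhamel's formula for $\Pi_pu$. We apply \eqref{disp} to the term
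$uu_x$, which is bounded in $L^\infty_TL^1$. We apply \eqref{str} to $u(0)$ and,
with Minkowski's inequality, to $\partial_x(\Psi u)+R$, which is bounded in
$L^\infty_TL^2$. This gives $\|\Pi_pu\|_{L^1_TL^\infty}\lesssim1$. The first claim
follows by taking $p=n$, or from Fatou's lemma as $p\to\infty$ if $n=\infty$.
Finally, \eqref{En} and \eqref{classical} give
$\|\cL u\|_{H^{k-1}}\lesssim1+(1+\|u\|_{L^\infty})\|u\|_{H^k}$, and
\eqref{Ybound} follows by integrating in time.
\end{proof}

\section{The trilinear estimate}\label{sec_tri}

In this section all constants are absolute. Let
$\Gamma=\{\zeta_1+\zeta_2+\zeta_3=0\}$, endowed with the measure
$d\zeta_1d\zeta_2$. In an integral over $\Gamma$, the $j$-th factor of a product
is evaluated at $\zeta_j$. On $\Gamma$ we set
\[
\rho:=1+\max_j|\zeta_j|_*,\qquad
\Omega:=\omega(\zeta_1)+\omega(\zeta_2)+\omega(\zeta_3)
=\tfrac32(a_1a_2a_3+b_1b_2b_3).
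\]

\begin{prop}\label{prop_tri}
Let $0<|I|\le1$, $m\in L^\infty(\Gamma)$ and $f_1,f_2,f_3\in Y^0(I)$. If
$m\hat f_1\hat f_2\hat f_3$ is integrable on $I\times\Gamma$, then
\[
\Big|\int_I\int_\Gamma m\,\hat f_1\hat f_2\hat f_3\Big|
\lesssim|I|^{1/2}\|m\|_{L^\infty}\prod_{j=1}^3\|f_j\|_{Y^0(I)}.
\]
\end{prop}

The proof rests on the following fixed-time inequality.

\begin{lem}\label{lem_fixed}
For all $\lambda\ge1$ and $\phi_1,\phi_2,\phi_3\in L^2(\R^2)$,
\[
\int_\Gamma\frac{\rho}{|\lambda\rho+i\Omega|}\,|\phi_1\phi_2\phi_3|
\lesssim\lambda^{-1/2}\prod_{j=1}^3\|\phi_j\|_{L^2}.
\]
\end{lem}

\begin{proof}
The weight and the measure are invariant under permuting the indices and under
exchanging $a$ and $b$. It therefore suffices to integrate over the region $D$
where $|a_3|=\max_j|\zeta_j|_*$ and $|a_1|\le|a_2|$. On $D$ we have
$|a_1+a_2|\ge|a_2|\ge|a_1|$, so $a_1$ lies between $0$ and $a_2$. Consequently
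\[
|b_1|\le|a_3|\le2|a_2|\qquad\hbox{and}\qquad\rho\sim1+|a_2|.
\]
Fix $\zeta_2$, and let $D(\zeta_2)$ be the corresponding set of $\zeta_1$. We
claim that
\begin{equation}\label{level}
\int_{D(\zeta_2)}\frac{\rho^2}{\lambda^2\rho^2+\Omega^2}\,d\zeta_1
\lesssim\frac1\lambda .
\end{equation}
If $|a_2|\le1$, then $D(\zeta_2)$ has bounded area and the integrand is at most
$\lambda^{-2}$. Suppose $|a_2|>1$. For $a_1$ between $0$ and $a_2$,
\[
-\partial_{a_1}\Omega=\tfrac32a_2(a_2+2a_1)\ge\tfrac32a_2^2 .
\]
For each $b_1$ we may thus use $\Omega$ in place of $a_1$ as the variable of
integration. The left-hand side of \eqref{level} is then at most a constant times
\[
\int_{|b_1|\le2|a_2|}\int_\R\frac{d\Omega\,db_1}{\lambda^2a_2^2+\Omega^2}
=\frac{4\pi}{\lambda}.
\]
This proves \eqref{level}. By the Cauchy-Schwarz inequality, first in $\zeta_1$
and then in $\zeta_2$, the integral over $D$ is at most a constant times
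\[
\lambda^{-1/2}\int|\phi_2(\zeta_2)|
\Big(\int|\phi_1(\zeta_1)\phi_3(-\zeta_1-\zeta_2)|^2d\zeta_1\Big)^{1/2}d\zeta_2
\le\lambda^{-1/2}\prod_{j=1}^3\|\phi_j\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_tri}]
By dominated convergence we may assume that $m$ has compact support. We may then
replace each $f_j$ by $\Pi_pf_j$ with $p$ large. Now
$\hat f_j\in W^{1,1}(I,L^2)$ and
$\partial_t\hat f_j=i\omega\hat f_j+\widehat{\cL f_j}$. Hence
$F:=\hat f_1\hat f_2\hat f_3$ belongs to $W^{1,1}(I,L^1(\Gamma))$ and satisfies
\[
\partial_tF=i\Omega F+G,\qquad
G:=\widehat{\cL f_1}\hat f_2\hat f_3+\hat f_1\widehat{\cL f_2}\hat f_3
+\hat f_1\hat f_2\widehat{\cL f_3}.
\]
For any $\lambda\ge1$ this can be rewritten as
\[
F=\frac{\rho}{\lambda\rho+i\Omega}
\Big(\lambda F-\frac G\rho+\partial_t\frac F\rho\Big).
\]
Multiply by $m$ and integrate over $I\times\Gamma$. The last term contributes only
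its values at the endpoints of $I$. We apply Lemma \ref{lem_fixed} to every term,
using $\rho\gtrsim\la\zeta_j\ra$ in the second and $\rho\ge1$ in the third. This
gives
\[
\Big|\int_I\int_\Gamma mF\Big|\lesssim\lambda^{-1/2}\big(\lambda|I|+1\big)
\|m\|_{L^\infty}\prod_{j=1}^3\|f_j\|_{Y^0(I)},
\]
and we choose $\lambda=1/|I|$.
\end{proof}

\section{Energy estimates}\label{sec_energy}

We shall use the following observation twice. Let $A\ge0$ be a bounded function on
$[-T,T]$ such that
\begin{equation}\label{absorb}
A(t)\le A(t_0)+C|I|^{1/2}\sup_IA
\qquad\hbox{whenever } t,t_0\in I\subset[-T,T],\ |I|\le1 .
\end{equation}
Then $\sup_IA\le2A(t_0)$ as soon as $|I|\le\min\{1,(2C)^{-2}\}$. By iteration,
$\sup_{[-T,T]}A\le C'A(0)$, where $C'$ depends only on $C$ and $T$.

\subsection{A priori estimates for solutions}

\begin{prop}\label{prop_apriori}
Let $n<\infty$ and $\|u_0\|_{H^1}\le M$. Then \eqref{En} has a global solution
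$u$, and for every $T>0$,
\begin{equation}\label{apriori}
\|u\|_{L^\infty_TH^1}\lesssim1,\qquad
\|u\|_{L^\infty_TH^3}\lesssim1+\|u(0)\|_{H^3}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: the $H^1$ bound.} Problem \eqref{En} is an ordinary differential
equation for real-valued functions in $\Pi_nL^2$. Its right-hand side is
measurable in $t$, and is bounded and Lipschitz in $u$ on bounded sets, uniformly
in $t$. So it has a local solution, which satisfies
\[
\frac d{dt}\|u\|_{L^2}^2=-\int\Psi_xu^2-2\int Ru\lesssim1+\|u\|_{L^2}^2 ,
\]
and likewise backward in time. By Gr\"onwall's lemma the solution is global and
$\|u\|_{L^\infty_TL^2}\lesssim1$. Next, set
\[
\mathcal E:=\int\Big(|\nabla u|^2-\tfrac13u^3-\Psi u^2\Big),
\qquad e:=\Delta u+\tfrac12u^2+\Psi u .
\]
Then $u_t=-\Pi_n(\partial_xe+R)$. Since $\Pi_n\partial_x$ is skew-adjoint,
\[
\frac{d\mathcal E}{dt}=-2\int e\,u_t-\int\Psi_tu^2
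=2\int u\,\Delta\Pi_nR+\int(u^2+2\Psi u)\,\Pi_nR-\int\Psi_tu^2 .
\]
The right-hand side is bounded on $[-T,T]$, because
$\|\Delta\Pi_nR\|_{L^2}+\|\Pi_nR\|_{L^\infty}\lesssim\|R\|_{H^2}$. Hence
$|\mathcal E|\lesssim1$. By \eqref{classical} we have
$\|u\|_{L^3}^3\lesssim\|u\|_{L^2}^2\|\nabla u\|_{L^2}$, and the first bound in
\eqref{apriori} follows.

\smallskip

\textbf{Step 2: the $H^3$ bound.} Since $u=\Pi_nu$,
\[
\frac12\frac d{dt}\|u\|_{H^3}^2
=-\la uu_x,u\ra_{H^3}-\la\partial_x(\Psi u)+R,u\ra_{H^3}.
\]
The $H^3$ inner product is a linear combination of the integrals
$\int\partial^\alpha f\,\partial^\alpha g$ with $|\alpha|\le3$. We expand the last
term by the Leibniz rule and use
$\int\Psi\,\partial^\alpha u_x\,\partial^\alpha u
=-\frac12\int\Psi_x(\partial^\alpha u)^2$.
By \eqref{hyp}, this term is $O(1+\|u\|_{H^3}^2)$.

For the cubic term, let $q(\zeta)=\xi\la\zeta\ra^6$. By Plancherel's theorem and
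symmetrization, there is a constant $c$ such that
\[
\la uu_x,u\ra_{H^3}=c\int_{\Gamma\cap\{|\zeta_1|\le|\zeta_2|\le|\zeta_3|\}}
\big(q(\zeta_1)+q(\zeta_2)+q(\zeta_3)\big)\,\hat u\,\hat u\,\hat u .
\]
As $q$ is odd, $q(\zeta_3)=-q(\zeta_1+\zeta_2)$. On the domain of integration, the
mean value theorem therefore gives
\[
|q(\zeta_1)+q(\zeta_2)+q(\zeta_3)|\lesssim|\zeta_1|\la\zeta_2\ra^6
\le\la\zeta_1\ra\la\zeta_2\ra^3\la\zeta_3\ra^3 .
\]
We apply Proposition \ref{prop_tri} with $f_1=Ju$ and $f_2=f_3=J^3u$, and then
\eqref{Ybound} and Step 1. For $|I|\le1$ we obtain
\[
\Big|\int_I\la uu_x,u\ra_{H^3}\,dt\Big|
\lesssim|I|^{1/2}\|u\|_{Y^1(I)}\|u\|_{Y^3(I)}^2
\lesssim|I|^{1/2}\big(1+\|u\|_{L^\infty_IH^3}^2\big).
\]
Thus $A=1+\|u\|_{H^3}^2$ satisfies \eqref{absorb}. It is bounded because
$n<\infty$, so the second bound in \eqref{apriori} follows.
\end{proof}

\subsection{A priori estimates for the difference of two solutions}

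\begin{prop}\label{prop_diff}
Let $u$ and $v$ be solutions of the equation in \eqref{zkpsi} whose
$L^\infty_TH^1$ norms are at most $M$. Then
\begin{equation}\label{lip}
\|u-v\|_{L^\infty_TL^2}\lesssim\|u(0)-v(0)\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Set $w=u-v$ and $z=\frac12(u+v)$, so that $\cL w=-\partial_x((z+\Psi)w)$. By
Lemma \ref{lem_str}, for $I\subset[-T,T]$,
\[
\|z_x\|_{Y^0(I)}\lesssim1,\qquad
\|w\|_{Y^0(I)}\le\big(1+\|z+\Psi\|_{L^1_IL^\infty}\big)\|w\|_{L^\infty_IL^2}
\lesssim\|w\|_{L^\infty_IL^2}.
\]
Since $w\in L^\infty_TH^1$ and $\cL w\in L^\infty_TH^{-1}$, we may write the $L^2$
energy identity for $\Pi_pw$ and let $p\to\infty$. This gives
\[
\|w(t)\|_{L^2}^2-\|w(t_0)\|_{L^2}^2=2\int_{t_0}^t\la\cL w,w\ra
=-\int_{t_0}^t\int_{\R^2}(z_x+\Psi_x)\,w^2 .
\]
Let $t,t_0\in I$ with $|I|\le1$. The term with $\Psi_x$ is
$O(|I|\,\|w\|_{L^\infty_IL^2}^2)$. To the term with $z_x$ we apply Proposition
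\ref{prop_tri} with $m=1$, $f_1=z_x$ and $f_2=f_3=w$. The integrability condition
holds by Young's inequality, since $\widehat{z_x}\in L^\infty_TL^2$ and
$\|\hat w\|_{L^{4/3}}\lesssim\|w\|_{H^1}$. This term is therefore
$O(|I|^{1/2}\|w\|_{L^\infty_IL^2}^2)$. So $A=\|w\|_{L^2}^2$ satisfies
\eqref{absorb}, and \eqref{lip} follows.
\end{proof}

\section{Well-posedness}\label{sec_wp}

\subsection{Existence and uniqueness}

Uniqueness in $L^\infty_TH^1$ is contained in \eqref{lip}. For existence, let
$u_0\in H^1$, and let $u_n$ be the solution given by Proposition
\ref{prop_apriori}. For every $T$, the sequence $u_n$ is bounded in
$L^\infty_TH^1$ and $\partial_tu_n$ is bounded in $L^\infty_TH^{-2}$. In
particular the $u_n$ are equicontinuous in time with values in $L^2$. By the
Rellich and Arzel\`a-Ascoli theorems, a subsequence converges to some $u$ in
$C([-T,T],L^2_{\rm loc})$ for every $T$, and $u(0)=u_0$.

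The functions $\frac12u_n^2+\Psi u_n$ are bounded in $L^\infty_TL^2$, so they
converge weakly in $L^2_TL^2$ to $\frac12u^2+\Psi u$. Since $\Pi_n\to\mathrm{Id}$
strongly on $L^2$, we may pass to the limit in \eqref{En}. Hence $u$ is a global
solution of \eqref{zkpsi}. By weak lower semicontinuity it satisfies the first
bound in \eqref{apriori}, and also the second one when $u_0\in H^3$.

\subsection{Continuity of the flow map}

From now on $s\in[1,3)$, $\|u_0\|_{H^s}\le M$, and $N,K$ range over $\cN$. Define
\[
\|f\|_{(N)}:=\big\|\min\{1,\la\zeta\ra/N\}^3\hat f\big\|_{L^2},
\qquad \beta_N:=\|u_0\|_{(N)}+N^{-3}.
\]
Comparing symbols, we see that
\begin{equation}\label{Kfun}
\|(1-\Pi_{N/8})f\|_{L^2}+N^{-3}\|\Pi_Nf\|_{H^3}\lesssim\|f\|_{(N)}
\le\min\big\{\|f\|_{L^2},N^{-3}\|f\|_{H^3}\big\}.
\end{equation}
Let $u$ and $v$ be the solutions of \eqref{zkpsi} with data $u_0$ and $\Pi_Nu_0$.
Both data have $H^1$ norm at most $M$. By \eqref{lip}, \eqref{apriori} and
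\eqref{Kfun}, for $|t|\le T$,
\begin{equation}\label{tail}
\begin{split}
\|u(t)\|_{(N)}&\le\|u(t)-v(t)\|_{L^2}+N^{-3}\|v(t)\|_{H^3}\\
&\lesssim\|(1-\Pi_N)u_0\|_{L^2}+N^{-3}\big(1+\|\Pi_Nu_0\|_{H^3}\big)
\lesssim\beta_N .
\end{split}
\end{equation}
Since $0<s<3$, summing geometric series at each fixed $\zeta$ gives
\begin{equation}\label{sum}
\sum_{N\ge K}N^{2s}\beta_N^2\lesssim
K^{2s-6}+\int\min\{1,\la\zeta\ra/K\}^{6-2s}\la\zeta\ra^{2s}|\hat u_0|^2\,d\zeta
=:\varepsilon_K(u_0)^2 .
\end{equation}
The function $\varepsilon_K$ is continuous on $H^s$, and
$\varepsilon_K(u_0)\to0$ as $K\to\infty$ by dominated convergence. By
\eqref{Kfun}, \eqref{tail} and \eqref{sum}, for $|t|\le T$,
\[
\|(1-\Pi_K)u(t)\|_{H^s}^2\lesssim\sum_{N\ge K}N^{2s}\|(1-\Pi_N)u(t)\|_{L^2}^2
\lesssim\varepsilon_K(u_0)^2 .
\]
Thus $u$ is the uniform limit in $H^s$ of the continuous functions $\Pi_Ku$, so
$u\in C([-T,T],H^s)$.

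Now let $u_{0,j}\to u_0$ in $H^s$, and let $u_j$ be the corresponding solutions.
Using \eqref{lip} for $\Pi_K(u_j-u)$, we get
\[
\|u_j-u\|_{L^\infty_TH^s}\lesssim K^s\|u_{0,j}-u_0\|_{L^2}
+\varepsilon_K(u_{0,j})+\varepsilon_K(u_0).
\]
Letting $j\to\infty$ and then $K\to\infty$ proves the continuity of the flow map.

\section{Short time estimates}\label{sec_short}

The following proposition completes the proof of Theorem \ref{MT}.

\begin{prop}\label{prop_short}
Let $s\in[1,3)$, and let $u$ be the global solution with datum $u_0\in H^s$. Then
$u\in B^s(T)\cap F^s(T)$ for every $T>0$.
\end{prop}

Because $H^1(\R^2)\not\subset L^\infty(\R^2)$, we need a standard bilinear
estimate for the product of a high and a low frequency.

\begin{lem}\label{lem_bil}
Let $\kappa>0$. Suppose that, for $t\in I$, $\hat f(t)$ is supported in
$\{2\kappa\le|\zeta|_*\le15\kappa\}$ and $\hat g(t)$ is supported in
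$\{|\zeta|_*\le\kappa\}$. Then
\[
\|fg\|_{L^2_IL^2}\lesssim\kappa^{-1}
\big(\|f\|_{L^\infty_IL^2}+\|\cL f\|_{L^1_IL^2}\big)
\big(\|g\|_{L^\infty_IH^{3/4}}+\|\cL g\|_{L^1_IH^{3/4}}\big).
\]
\end{lem}

\begin{proof}
By Duhamel's formula and Minkowski's inequality, it suffices to treat free waves
$f=U(t)\phi$ and $g=U(t)\psi$. Then $fg$ is a constant times
$\int e^{iy\mu'}W_{\mu'}\,d\mu'$, where $\zeta'=(\xi',\mu')$ and
\[
W_{\mu'}(t,x,y)=\int e^{i(t(\omega(\zeta)+\omega(\zeta'))+x(\xi+\xi')+y\mu)}
\hat\phi(\zeta)\hat\psi(\zeta')\,d\xi\,d\xi'\,d\mu .
\]
Consider the map
$(\xi,\xi',\mu)\mapsto(\omega(\zeta)+\omega(\zeta'),\xi+\xi',\mu)$ on the support
of the integrand. By \eqref{ab}, its Jacobian has modulus
$\partial_\xi\omega(\zeta)-\partial_\xi\omega(\zeta')\ge6\kappa^2-3\kappa^2$. It is
at most two-to-one, since for fixed $\xi+\xi'$ and $\mu$ its first component is a
nonconstant polynomial in $\xi'$ of degree at most two. Changing variables and
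using Plancherel's theorem, we find
\[
\|W_{\mu'}\|_{L^2(\R^3)}\lesssim\kappa^{-1}\|\phi\|_{L^2}
\|\hat\psi(\cdot,\mu')\|_{L^2(\R)} .
\]
Finally, $\int\|\hat\psi(\cdot,\mu')\|_{L^2}\,d\mu'\lesssim\|\psi\|_{H^{3/4}}$ by
the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_short}]
We use the results of Section \ref{sec_wp} on $[-2T,2T]$. Since
$\|P_Nf\|_{L^2}\lesssim\|f\|_{(N)}$, estimates \eqref{Kfun} and \eqref{tail} give
\begin{equation}\label{PN}
\|P_Nu(t)\|_{L^2}+\|P_N(\Psi u)(t)\|_{L^2}+\|P_NR(t)\|_{L^2}\lesssim\beta_N .
\end{equation}
For the middle term we have split $u=(1-\Pi_N)u+\Pi_Nu$ and used that
multiplication by $\Psi$ is bounded on $L^2$ and on $H^3$. Together with
\eqref{sum}, this shows that $u\in B^s(T)$.

It remains to show that the extension $\eta(t/T)u$ has finite $F^s$ norm. Fix $N$
and $t_0$. The function $g=\eta(N(t-t_0))\eta(t/T)P_Nu$ is supported in a time
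interval $I\subset[-2T,2T]$ with $|I|\le4/N$. In the definition of $\|g\|_X$ we
split the sum at $L=N$ and use $\widetilde{\cL g}=i(\tau-\omega)\tilde g$ for
$L>N$. By the equation and \eqref{PN}, we obtain
\begin{equation}\label{Xbound}
\|g\|_X\lesssim N^{1/2}\|g\|_{L^2(\R^3)}+N^{-1/2}\|\cL g\|_{L^2(\R^3)}
\lesssim\beta_N+N^{1/2}\|P_N(u^2)\|_{L^2_IL^2}.
\end{equation}
For $N=1$ the right-hand side is bounded. Let $N>1$ and $\kappa=N/8$. The symbol
of $P_N$ is supported in $\{3\kappa<|\zeta|_*<14\kappa\}$, so
\[
P_N(u^2)=P_N\big((u-u_\ell)^2+2u_hu_\ell\big),\qquad
u_\ell:=\Pi_\kappa u,\quad u_h:=(\Pi_{15\kappa}-\Pi_{2\kappa})u .
\]
By \eqref{classical}, \eqref{Kfun} and \eqref{tail},
\[
\|(u-u_\ell)^2\|_{L^2_IL^2}
\lesssim|I|^{1/2}\|u-u_\ell\|_{L^\infty_IL^2}\|\nabla u\|_{L^\infty_IL^2}
\lesssim N^{-1/2}\beta_N .
\]
For the other term, we note that $\|u^2\|_{H^{s-1/4}}\lesssim\|u\|_{H^s}^2$. This
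follows from
$\la\zeta+\zeta'\ra^{s-1/4}\lesssim\la\zeta\ra^{s-1/4}+\la\zeta'\ra^{s-1/4}$,
H\"older's inequality, and the embeddings $H^{1/4}\subset L^{8/3}$ and
$H^1\subset L^8$. Hence $\cL u$ is bounded in $H^{s-5/4}\subset H^{-1/4}$ on
$[-2T,2T]$, and
\begin{align*}
\|u_h\|_{L^\infty_IL^2}+\|\cL u_h\|_{L^1_IL^2}
&\lesssim N^{-s}+|I|N^{5/4-s}\lesssim N^{1/4-s},\\
\|u_\ell\|_{L^\infty_IH^{3/4}}+\|\cL u_\ell\|_{L^1_IH^{3/4}}
&\lesssim1+|I|N\lesssim1 .
\end{align*}
Lemma \ref{lem_bil} gives $\|u_hu_\ell\|_{L^2_IL^2}\lesssim N^{-s-3/4}$. Returning
to \eqref{Xbound}, we find $\|g\|_X\lesssim\beta_N+N^{-s-1/4}$, uniformly in
$t_0$. By \eqref{sum},
\[
\|\eta(t/T)u\|_{F^s}^2\lesssim\sum_{N\in\cN}
\big(N^{2s}\beta_N^2+N^{-1/2}\big)<\infty .\qedhere
\]
\end{proof}

\end{document}
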